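\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Sharp Condition for Stable Patterning by Lateral Inhibition\\ on Arbitrary Contact Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In {\it lateral inhibition}, cells that touch one another are driven toward different fates by a contact signal, as in the Delta--Notch model of Collier {\it et al.} \cite{collier}. When the cells split into two classes with all contacts running between the classes, a checkerboard satisfies every pair of neighbors. Most tissues admit no such splitting: three cells meeting at a junction already form a triangle in the contact graph. One would like to know whether, in such a tissue, a stable pattern is available once the homogeneous state has lost stability.

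Arcak \cite{arcak} modeled each cell as a monotone input-output system with a nonincreasing steady-state characteristic $T$. For a scalar signal, his criterion for instability of the homogeneous steady-state reads
\begin{equation}\label{onset}
\lambda_N\,|T'(u^*)|<-1,
\end{equation}
where $u^*=T(u^*)$ and $\lambda_N$ is the least eigenvalue of the random walk on the contact graph. This criterion holds on every graph, but the existence and stability of patterns are proved in \cite{arcak} only for bipartite graphs. Rufino Ferreira and Arcak \cite{rufino} obtained patterns on graphs that have an equitable partition with a bipartite reduced graph, together with a small-gain test that is sufficient for their stability. Moore, Dale and Woolley \cite{moore} developed this line of work for layered tissues with several signals. These results rely on regularity of the graph, which an irregular tissue need not have. The recent structural analysis in \cite{stevens} treats more detailed kinetics, for two cells.

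The objective of this paper is to remove the regularity requirement for cells that exchange one signal. We show that (\ref{onset}) implies the existence of stable patterns, for every choice of contact strengths and every cell with $n$ species that is monotone with respect to an orthant, whenever $n\le2$ or
\begin{equation}\label{headline}
\chi_v(\cG)<1+\sec^n(\pi/n).
\end{equation}
Here $\chi_v(\cG)$ is the vector chromatic number of the contact graph, which is at most its chromatic number. Thus the model of \cite{collier} is covered on every graph, cells with up to four species on every planar graph, and cells with up to seven species on every three-colorable graph. Under the same hypothesis, one symmetric eigenvalue problem decides the stability of any steady-state, apart from a marginal case. Condition (\ref{headline}) is sharp for every graph and every $n\ge3$: if the inequality is strictly reversed, there are contact strengths and a cell satisfying (\ref{onset}) for which all steady-states are unstable.

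The proof starts from the observation that steady-states are critical points of the energy introduced by Hopfield \cite{hopfield} for first-order neurons. Potentials and least eigenvalues are used similarly for network games in \cite{bramoulle}. With higher-order cells, however, a minimum of the energy can be unstable to oscillations. Marcus and Westervelt \cite{marcus} related such oscillations in delayed neural networks to the ratio of the extreme eigenvalues of the coupling. We use Hoffman's coloring bound \cite{hoffman} to show that the loop gain at a minimum is at most $\chi_v-1$, however steep $T$ may be. We then show that the network tolerates this gain under (\ref{headline}), even though its cells sit at different operating points. The constant $\sec^n(\pi/n)$ is that of the classical secant criterion for a single feedback loop \cite{tyson,thron}.

Our stability results are local, and we do not extend the generic convergence theorem of \cite{arcak} beyond bipartite graphs. The case of equality in (\ref{headline}) is left open. Unlike \cite{arcak}, we allow only one signal; Section \ref{multi} shows that the theorem is false without this restriction.

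\section{Network Model and Preliminaries}

Let $\cG$ be a connected simple graph on $N\ge2$ nodes. A {\it weighting} of $\cG$ is a symmetric matrix $W$ with $w_{ij}>0$ if $i$ and $j$ are adjacent and $w_{ij}=0$ otherwise. Unit weights give the setting of \cite{arcak}. Define
\[
d_i:=\sum_jw_{ij},\qquad D:=\diag(d_i),\qquad P:=D^{-1}W,\qquad \bar P:=D^{-1/2}WD^{-1/2}.
\]
The stochastic matrix $P$ is similar to the symmetric matrix $\bar P$. Its least eigenvalue $\lambda_N$ lies in $[-1,0)$, and equals $-1$ exactly when $\cG$ is bipartite.

The network is
\begin{equation}\label{net}
\dot x^i=f(x^i,u_i),\qquad y_i=h(x^i),\qquad i=1,\dots,N,\qquad u=Py,
\end{equation}
with scalar $u_i,y_i\ge0$ and $x^i\in\mathscr X\subset\R^n$. We take $\mathscr X$ closed and convex with nonempty interior, $f$ and $h$ continuously differentiable on neighborhoods of $\mathscr X\times\R_{\ge0}$ and $\mathscr X$, and $\mathscr X^N$ forward invariant. We abbreviate (\ref{net}) as $\dot X=F(X)$, and understand neighborhoods of states relative to $\mathscr X^N$.

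\begin{assumption}\label{A1}
For each constant input $a\ge0$, the map $f(\cdot,a)$ has exactly one zero $S(a)\in\mathscr X$. The map $S$ is continuously differentiable, and $A(a):=f_x(S(a),a)$ is Hurwitz.
\end{assumption}

\begin{assumption}\label{A2}
The cell is monotone in the sense of \cite{AS03}, with inputs ordered by $\R_{\ge0}$, outputs by $\R_{\le0}$, and states by a closed, convex, pointed cone $K$ with nonempty interior. That is, ordered inputs and initial states produce ordered solutions, and $\hat x-x\in K$ implies $h(\hat x)\le h(x)$.
\end{assumption}

Both assumptions follow from those of \cite{arcak} for a scalar signal. Let $B(a):=f_u(S(a),a)$ and $C(a):=h_x(S(a))$. Monotonicity passes to the linearization at a steady-state \cite{AS04}, which means that
\begin{equation}\label{pos}
e^{A(a)t}K\subset K\quad(t\ge0),\qquad B(a)\in K,\qquad C(a)K\subset\R_{\le0}.
\end{equation}
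We use Assumption \ref{A2} only through (\ref{pos}).

Let $T:=h\circ S$ and $\kappa:=-T'$. The function $k_a(t):=-C(a)e^{A(a)t}B(a)$ is nonnegative by (\ref{pos}). Differentiating $f(S(a),a)=0$ gives the first identity below, and the second defines $\theta$:
\begin{equation}\label{moments}
\kappa(a)=CA^{-1}B=\int_0^\infty k_a(t)\,dt,\qquad
\theta(a):=-CA^{-2}B=\int_0^\infty t\,k_a(t)\,dt .
\end{equation}
Hence $\kappa,\theta\ge0$, and $\theta(a)>0$ if and only if $\kappa(a)>0$. Let $H_a(s)$ be the Laplace transform of the probability density $k_a/\kappa(a)$ when $\kappa(a)>0$, and let $H_a:=0$ otherwise. In both cases
\begin{equation}\label{transfer}
C(sI-A)^{-1}B=-\kappa(a)H_a(s),\qquad |H_a(\ii\omega)|<1\quad(\omega>0).
\end{equation}

Scalar functions act on vectors entrywise. The steady-states of (\ref{net}) are the points $x^i=S(u_i)$ with
\begin{equation}\label{ss}
u=PT(u),
\end{equation}
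and we label them by $u$. The solutions of (\ref{ss}) form a closed subset of $[0,T(0)]^N$. Exactly one steady-state is homogeneous, namely $u=u^*\mathbf 1$, where $u^*$ is the unique fixed point of $T$.

We conclude this section with the graph parameter in (\ref{headline}). Define
\begin{equation}\label{chiv}
\chi_v=\chi_v(\cG):=1+\max_Z\frac{\lambda_{\max}(Z)}{|\lambda_{\min}(Z)|},
\end{equation}
where $Z$ ranges over the nonzero, symmetric, entrywise nonnegative matrices with $Z_{ij}=0$ unless $i$ and $j$ are adjacent. This is a known expression for the vector chromatic number \cite{galtman,bilu}, and it is the only one we need. Part (a) of the next lemma is Hoffman's bound \cite{hoffman} in weighted form.

\begin{lemma}\label{hoff}
(a) If $\cG$ has a proper coloring with $q$ colors, then $2\le\chi_v\le q$.

(b) The supremum of $1/|\lambda_N|$ over all weightings of $\cG$ is $\chi_v-1$.
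\end{lemma}

\begin{proof}
(a) A matrix supported on one edge gives $\chi_v\ge2$. Let $c(j)\in\{1,\dots,q\}$ be the color of node $j$, and let $p$ be a real unit eigenvector of $Z$ for $\lambda_{\max}(Z)$. Define unit vectors $p^k$ by $p^k_j=e^{2\pi\ii kc(j)/q}p_j$. Adjacent nodes have different colors, so $\sum_{k=0}^{q-1}(p^k)^*Zp^k=0$. Therefore $\lambda_{\max}(Z)+(q-1)\lambda_{\min}(Z)\le0$.

(b) The choice $Z=\bar P$ gives $1/|\lambda_N|\le\chi_v-1$. Conversely, the maximum in (\ref{chiv}) is approached by matrices $Z$ that are positive on every edge. Such a matrix has a positive Perron vector $p$. The weighting $w_{ij}=p_iZ_{ij}p_j$ has $d_i=\lambda_{\max}(Z)p_i^2$, and so $\bar P=Z/\lambda_{\max}(Z)$.
\end{proof}

\section{Instability of a General Steady-State}

For $u\in\R^N_{\ge0}$, let
\[
\Gamma(u):=\diag(\kappa(u_i)),\qquad M(u):=\Gamma^{1/2}\bar P\,\Gamma^{1/2},\qquad \mu(u):=-\lambda_{\min}(M(u))\ge0 .
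\]
The Jacobian of (\ref{net}) at a steady-state $u$ is $J=\cA+\cB P\cC$, where $\cA,\cB,\cC$ are block diagonal with blocks $A(u_i),B(u_i),C(u_i)$. Write $H(s):=\diag(H_{u_i}(s))$. For $\re s\ge0$ and real $t$, (\ref{transfer}) gives
\begin{equation}\label{det}
\frac{\det(sI-\cA-t\cB P\cC)}{\det(sI-\cA)}=\det(I+t\,\Gamma H(s)P)=\det(I+tH(s)M).
\end{equation}
The rows and columns of $M$ with $\kappa(u_i)=0$ vanish, so $H(0)M=MH(0)=M$.

\begin{theorem}\label{unstable}
Under Assumptions \ref{A1} and \ref{A2}, the Jacobian at a steady-state with $\mu(u)>1$ has a positive real eigenvalue.
\end{theorem}

\begin{proof}
For real $s\ge0$, the diagonal matrix $H(s)$ is nonnegative. The least eigenvalue of the symmetric matrix $H(s)^{1/2}MH(s)^{1/2}$ is continuous in $s$, equals $-\mu(u)<-1$ at $s=0$, and tends to zero as $s\to\infty$. It therefore equals $-1$ at some $s>0$, where (\ref{det}) vanishes with $t=1$.
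\end{proof}

Since $\mu(u^*\mathbf 1)=|\lambda_N|\kappa(u^*)$, the homogeneous case of Theorem \ref{unstable} is the criterion (\ref{onset}) of \cite{arcak}.

\section{Patterning in Arbitrary Graphs}

\subsection{Emergence of Stable Patterns}

Without a partition of the graph to suggest a candidate pattern, we select one by minimizing the Hopfield-type energy
\[
E(u):=\tfrac12\,T(u)^TWT(u)+\sum_id_i\int_0^{u_i}a\,\kappa(a)\,da,\qquad u\in\R_{\ge0}^N,
\]
whose gradient is
\begin{equation}\label{grad}
\nabla E(u)=D\,\Gamma(u)\,\big(u-PT(u)\big).
\end{equation}
Let $\cM\subset\mathscr X^N$ be the set of steady-states whose input vector minimizes $E$ over $\R^N_{\ge0}$.

\begin{proposition}\label{ground}
Under Assumptions \ref{A1} and \ref{A2}, the set $\cM$ is nonempty and compact, and $\mu\le1$ at each of its points. In particular, if (\ref{onset}) holds, then every point of $\cM$ is inhomogeneous.
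\end{proposition}

\begin{proof}
By (\ref{grad}), $\partial E/\partial u_i\ge0$ when $u_i\ge T(0)$, so $E$ attains its minimum at some $u\in[0,T(0)]^N$. Put $\hat u:=PT(u)$. Since $w_{ii}=0$, the entry $\hat u_i$ does not depend on $u_i$. Replacing $u_i$ alone by $\hat u_i$ thus lowers $E$ by
\[
d_i\int_{\hat u_i}^{u_i}\kappa(a)(a-\hat u_i)\,da\ge0 .
\]
By minimality this integral is zero, so either $u_i=\hat u_i$ or $\kappa$ vanishes between them. As this holds for every $i$, we have $T(\hat u)=T(u)$ and $E(\hat u)=E(u)$. Hence $\hat u$ is a minimizer that solves (\ref{ss}), and $\cM$ is nonempty. It is compact because the solution set of (\ref{ss}) is compact and $E,S$ are continuous.

Now let $u$ be a steady-state with $\mu=\mu(u)>1$, and let $M\eta=-\mu\eta$ with $\eta\neq0$. If $\eta_i\ne0$, then row $i$ of $M$ is nonzero, so $\kappa(u_i)>0$ and $\kappa(u_j)>0$ for some neighbor $j$. Since $T\ge0$, the latter forces $T(u_j)>0$, and then $u_i>0$ by (\ref{ss}). Set $\xi_i:=\eta_i/\sqrt{d_i\kappa(u_i)}$ where $\eta_i\ne0$, and $\xi_i:=0$ elsewhere. For small $t>0$, the vector $u+t\xi$ is nonnegative, and (\ref{grad}) gives
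\[
\frac{d}{dt}E(u+t\xi)=t\,\xi^T(D\Gamma+\Gamma W\Gamma)\xi+o(t)=t(1-\mu)|\eta|^2+o(t).
\]
Thus $u$ is not a minimizer.
\end{proof}

Inhomogeneous steady-states therefore exist on every graph under (\ref{onset}). For their stability we need one more hypothesis. Let
\[
\sigma_1=\sigma_2:=\infty,\qquad \sigma_n:=\sec^n(\pi/n)\quad(n\ge3).
\]

\begin{assumption}\label{A3}
Either $\cG$ is bipartite, or $K$ is an orthant and $\chi_v(\cG)<1+\sigma_n$.
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $W$ be any weighting of $\cG$.
\begin{itemize}
\item[(a)] Every steady-state with $\mu(u)<1$ is exponentially stable.
\item[(b)] If (\ref{onset}) holds, then $\cM$ is a nonempty, compact, Lyapunov stable set of inhomogeneous steady-states. Every solution that starts sufficiently near $\cM$ approaches the set of inhomogeneous steady-states.
\item[(c)] In the setting of (b), each point of $\cM$ that is isolated among the steady-states is asymptotically stable. If $T$ is real analytic on $(0,\infty)$, then each point of $\cM$, isolated or not, is Lyapunov stable, and every solution that starts sufficiently near it converges to an inhomogeneous steady-state.
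\end{itemize}
\end{theorem}

Before turning to the proof, we compare this theorem with earlier criteria. A checkerboard on a bipartite graph, with input levels $a_1$ and $a_2$, has $M=\sqrt{\kappa(a_1)\kappa(a_2)}\,\bar P$. Part (a) then reduces to the condition $T'(a_1)T'(a_2)<1$, which is the scalar case of \cite[Theorem 2]{arcak}. The small-gain test of \cite{rufino} requires that the spectral radius of $P\Gamma$, which equals $\lambda_{\max}(M)$, be less than one. If $\cG$ is not bipartite and all $\kappa(u_i)$ are positive, then $\mu(u)<\lambda_{\max}(M)$ by the Perron--Frobenius theorem. Under Assumption \ref{A3}, part (a) is therefore a strictly weaker requirement, and Theorem \ref{unstable} shows that its threshold is exact. Parts (b) and (c) require no knowledge of the pattern and no nondegeneracy of the minimum.

The proof uses four lemmas. The first confines the frequency response of a cell to the convex hull of
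\[
\Omega_n:=\{re^{-\ii\varphi}\ :\ 0\le\varphi<n\pi/2,\ \ 0\le r\le\cos^n(\varphi/n)\}.
\]
This region is familiar for cascades; see, {\it e.g.}, \cite{chaffey}. To allow arbitrary internal wiring, we adapt the invariant polygon argument of Dmitriev and Dynkin \cite{dmitriev}, which O'Cinneide \cite{ocinneide} used to study the poles of phase-type distributions.

\begin{lemma}\label{polygon}
If Assumptions \ref{A1} and \ref{A2} hold with $K$ an orthant, then $H_a(\ii\omega)$ lies in the convex hull of $\Omega_n$ for all $a\ge0$ and $\omega>0$.
\end{lemma}

\begin{proof}
We may suppose that $\kappa(a)>0$ and, after changing signs of coordinates, that $K=\R^n_{\ge0}$. By (\ref{pos}), the off-diagonal entries of $A$ and all entries of $B$ and $-C$ are nonnegative. Let
\[
p:=-A^{-1}B=\int_0^\infty e^{At}B\,dt,\qquad q:=(\ii\omega I-A)^{-1}B=\int_0^\infty e^{-\ii\omega t}e^{At}B\,dt .
\]
Since $|q_j|\le p_j$, we can write $q_j=p_jz_j$, taking $z_j=0$ if $p_j=0$. Then $H_a(\ii\omega)=Cq/Cp$ is a convex combination of the $z_j$. It suffices to show that every vertex of the convex hull $\Delta$ of $\{0,1,z_1,\dots,z_n\}$ lies in $\Omega_n$. This is clear for $0$ and $1$.

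The equations $\ii\omega q=Aq+B$ and $0=Ap+B$ give
\[
\ii\omega p_jz_j=\sum_{k\ne j}A_{jk}p_k(z_k-z_j)+B_j(1-z_j).
\]
The coefficients on the right are nonnegative, so $(1+\ii\epsilon)z_j\in\Delta$ for small $\epsilon>0$.

Let $v\notin\{0,1\}$ be a vertex of $\Delta$, necessarily one of the $z_j$. The polygon $v^{-1}\Delta$ has a vertex at $1$ and contains $0$ and $1+\ii\epsilon$. Its angle at $1$ is less than $\pi$ and contains the directions $\ii$ and $-1$. Hence one edge leaves $1$ in a direction with argument in $(0,\pi/2]$. The other endpoint of this edge is $v'/v$ for a vertex $v'$ of $\Delta$, and $\re(v'/v)\ge1$, $\im(v'/v)>0$. In other words,
\[
\alpha:=\arg(v'/v)\in(0,\pi/2),\qquad |v|\le|v'|\cos\alpha .
\]
If $v'\ne1$, repeat this step from $v'$. The moduli increase strictly, so no vertex recurs and the process ends at $1$ after $l\le n$ steps. Thus $v=|v|e^{-\ii\varphi}$ with $\varphi=\alpha_1+\dots+\alpha_l<n\pi/2$, and $|v|\le\prod_k\cos\alpha_k$. Appending $n-l$ zero angles and using the concavity of $\log\cos$, we obtain $|v|\le\cos^n(\varphi/n)$.
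\end{proof}

The cells in a pattern have different frequency responses. The next lemma gives a bound that survives averaging over them.

\begin{lemma}\label{halfplane}
Let Assumptions \ref{A1}--\ref{A3} hold, fix $\omega>0$, and put $R_a:=H_a(\ii\omega)/(1-H_a(\ii\omega))$. If a convex combination of the numbers $R_a$, $a\ge0$, is real, then it exceeds $-1/\chi_v$.
\end{lemma}

\begin{proof}
Write $z=H_a(\ii\omega)$, so that $|z|<1$. If $\cG$ is bipartite, then $\chi_v=2$, and the claim follows from $\re R_a+\frac12=(1-|z|^2)/(2|1-z|^2)>0$. From now on $K$ is an orthant.

If $n\le2$, then $\Omega_n$ is contained in the convex set $\{\im z<0\}\cup[0,\infty)$. By Lemma \ref{polygon} this set contains $z$. It also contains $R_a$, because $\im R_a=\im z/|1-z|^2$ and $|z|<1$. A real convex combination of the $R_a$ is thus nonnegative.

Let $n\ge3$, $\sigma:=\sigma_n$ and $c:=\tan(\pi/n)$. We will prove
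\begin{equation}\label{line}
\re R_a-c\,\im R_a\ge-\frac1{1+\sigma}.
\end{equation}
This inequality is preserved by convex combinations, and it implies the lemma because $\chi_v<1+\sigma$. A direct calculation gives
\[
|1-z|^2\big[1+(1+\sigma)(\re R_a-c\im R_a)\big]
=1+(\sigma-1)\re z-(\sigma+1)c\im z-\sigma|z|^2=:\Psi(z).
\]
The function $\Psi$ is concave and $\Psi(0)=1$. By Lemma \ref{polygon}, it is enough to prove $\Psi\ge0$ on the curve $z=e^{-\ell(\varphi)-\ii\varphi}$, where $\ell(\varphi):=n\log\sec(\varphi/n)$ and $0\le\varphi<n\pi/2$. On this curve $e^{\ell}\Psi$ equals
\[
\psi(\varphi):=e^{\ell(\varphi)}-\sigma e^{-\ell(\varphi)}+(\sigma-1)\cos\varphi+(\sigma+1)c\sin\varphi .
\]
From $e^{\ell(\pi)}=\sigma$ and $\ell'(\varphi)=\tan(\varphi/n)$, we get $\psi(0)=\psi(\pi)=\psi'(\pi)=0$ and
\[
g:=\psi''+\psi=\sec^2(\varphi/n)\Big[\big(1+\tfrac1n\big)e^{\ell}-\sigma\big(1-\tfrac1n\big)e^{-\ell}\Big].
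\]
The bracket is strictly increasing in $\varphi$ and positive at $\pi$.

On $[\pi,n\pi/2)$, the function $g$ is therefore positive and increasing. Variation of constants and integration by parts yield
\[
\psi(\varphi)=\int_\pi^\varphi\sin(\varphi-t)g(t)\,dt
=\big(1-\cos(\varphi-\pi)\big)g(\pi)+\int_\pi^\varphi\big(1-\cos(\varphi-t)\big)g'(t)\,dt\ge0 .
\]

On $[0,\pi]$, let $w:=\psi'\sin\varphi-\psi\cos\varphi$. Then $w(0)=w(\pi)=0$, and $w'=g\sin\varphi$ can change sign only from negative to positive. Hence $w\le0$, and $(\psi/\sin\varphi)'=w/\sin^2\varphi\le0$ on $(0,\pi)$. Since $\psi/\sin\varphi\to0$ as $\varphi\uparrow\pi$, we have $\psi\ge0$ on this interval as well. This proves (\ref{line}).
\end{proof}

We now pass from the cell to the network by a convex hull argument of the kind used by Lestas and Vinnicombe \cite{lestas}.

\begin{lemma}\label{spectrum}
Let Assumptions \ref{A1}--\ref{A3} hold. At a steady-state with $\mu(u)\le1$, every nonzero eigenvalue of $J$ has negative real part. If $\mu(u)<1$, then $J$ is Hurwitz.
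\end{lemma}

\begin{proof}
By (\ref{chiv}), $\lambda_{\max}(M)\le(\chi_v-1)\mu(u)\le\chi_v-1$. For $t\in[0,1]$, the eigenvalues of the symmetric matrix $L:=I+tM$ thus lie in $[0,\chi_v]$.

Suppose that $J_t:=\cA+t\cB P\cC$ has an eigenvalue $\ii\omega$ with $\omega>0$. With $H=H(\ii\omega)$ and $R:=\diag(R_{u_i})$, we have $I+tHM=(I-H)(I+RL)$. By (\ref{transfer}) and (\ref{det}), there is $v\ne0$ with $v=-RLv$. Then $z:=Lv$ is nonzero, and
\[
-\sum_iR_{u_i}|z_i|^2=z^*v=v^*Lv\ge\frac{v^*L^2v}{\chi_v}=\frac{|z|^2}{\chi_v}.
\]
After division by $|z|^2$, this contradicts Lemma \ref{halfplane}. So the real matrix $J_t$ has no nonzero imaginary eigenvalue.

By (\ref{det}), $J_t$ is singular only if $I+tM$ is, which requires $t=\mu(u)=1$. Since $J_0=\cA$ is Hurwitz, both statements follow from the continuity of the eigenvalues in $t$.
\end{proof}

A minimum of $E$ may have $\mu=1$, and then linearization is inconclusive. The energy need not decrease along solutions either. We correct it with a term that is quadratic in the vector field, as in Krasovskii's method. Let $u(X):=P\,(h(x^1),\dots,h(x^N))^T$ denote the input vector at the state $X$.

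\begin{lemma}\label{lyap}
Let Assumptions \ref{A1}--\ref{A3} hold. There are a neighborhood $\cN$ of $\cM$, a smooth, symmetric, positive semidefinite matrix function $Q$, and constants $\epsilon,c_1>0$ such that the function
\[
V(X):=E(u(X))+F(X)^TQ(X)F(X)
\]
satisfies $\dot V\le-\epsilon|F(X)|^2$ on $\cN$, and $|\nabla E(u(X))|\le c_1|F(X)|$ on $\cN$.
\end{lemma}

\begin{proof}
For $X\in\mathscr X^N$ and $u=u(X)$, let $\bar\cA(X)$ and $\bar\cC(X)$ be block diagonal, with $i$th blocks equal to the averages of $f_x(\cdot,u_i)$ and $h_x$ over the segment from $S(u_i)$ to $x^i$. These matrices are continuous in $X$ and equal $\cA$ and $\cC$ at a steady-state. In particular, $\bar\cA$ is invertible near $\cM$. Stacking the vectors $S(u_i)$ into $S(u)$, we have $F=\bar\cA\,(X-S(u))$ and $y-T(u)=\bar\cC\,(X-S(u))$. Hence (\ref{grad}) becomes
\[
\nabla E(u(X))=D\Gamma P\,\bar\cC\bar\cA^{-1}F,
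\]
which gives the bound on $\nabla E$. Since $\dot u=P\diag(h_x(x^i))F$, we also have
\[
\frac{d}{dt}E(u(X))=F^T\Lambda(X)F,\qquad
\Lambda(X):=(\bar\cC\bar\cA^{-1})^T\,W\,\Gamma P\diag(h_x(x^i)),
\]
and $\Lambda$ is continuous.

\smallskip
\noindent{\it Claim: At a point of $\cM$, every nonzero $v\in\ker J$ satisfies $v^T\Lambda v<0$ and lies outside the range of $J$.}
\smallskip

To prove the claim, let $z:=P\cC v$ and $\Theta:=\diag(\theta(u_i))$. Then $v=-\cA^{-1}\cB z$, so $z\ne0$, and (\ref{moments}) gives $\cC v=-\Gamma z$ and $\cC\cA^{-1}v=\Theta z$. It follows that $z=-P\Gamma z$, that is, $W\Gamma z=-Dz$. In particular $\Gamma z\neq0$, and so $z^TD\Theta z>0$. Therefore
\[
v^T\Lambda v=z^T\Theta W\Gamma z=-z^T\Theta Dz<0 .
\]
Moreover, the row vector $l:=z^TD\,\cC\cA^{-1}$ satisfies
\[
lJ=z^TD(I+\Gamma P)\cC=(Dz+W\Gamma z)^T\cC=0,\qquad lv=z^TD\Theta z>0 ,
\]
so $v$ is not in the range of $J$. This proves the claim.

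Fix a point of $\cM$. By the claim, the kernel and range of $J$ are complementary. Let $\Pi$ be the projection onto the range along the kernel. By Proposition \ref{ground} and Lemma \ref{spectrum}, $\Pi e^{Jt}$ decays exponentially. The matrix $Q_0:=\int_0^\infty(\Pi e^{Jt})^T\Pi e^{Jt}dt$ is thus well defined and positive semidefinite, and $J^TQ_0+Q_0J=-\Pi^T\Pi$. By the claim and the compactness of the unit sphere, the form $v^T\Lambda v-b|\Pi v|^2$ is negative definite for large $b>0$. With $Q=bQ_0$, we conclude that
\begin{equation}\label{lmi}
v^T\big(\Lambda(X)+2QF'(X)\big)v<0\qquad\text{for all }v\ne0
\end{equation}
at the chosen point, and hence for all $X$ near it.

Cover $\cM$ by finitely many such neighborhoods. Condition (\ref{lmi}) is convex in $Q$, so a smooth partition of unity combines the corresponding constant matrices into a positive semidefinite $Q(X)$ that satisfies (\ref{lmi}) near $\cM$. Along solutions,
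\[
\dot V=F^T\big(\Lambda+2QF'+\dot Q\big)F .
\]
Here $\dot Q=O(|F|)$, and $F$ vanishes on the compact set $\cM$. The quadratic form is therefore uniformly negative definite on a sufficiently small neighborhood $\cN$ of $\cM$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} Part (a) is contained in Lemma \ref{spectrum}.

(b) By Proposition \ref{ground}, $\cM$ is nonempty and compact and consists of inhomogeneous steady-states. Let $E_0:=\min E$ and $U:=V-E_0$. Then $U\ge0$ on $\cN$, which we take to be open, and $U=0$ on $\cM$. Conversely, if $U(X)=0$, then $U$ cannot decrease along the solution from $X$. Lemma \ref{lyap} then gives $F(X)=0$, and so $X\in\cM$.

Let $\cN_\delta$ be the set of states within distance $\delta$ of $\cM$. Take any $\delta>0$ small enough that this compact set lies in $\cN$ and excludes the homogeneous steady-state. Let $U_\delta>0$ be a lower bound for $U$ on the states at distance exactly $\delta$ from $\cM$. Then $\{X\in\cN_\delta:U(X)<U_\delta\}$ is a forward invariant neighborhood of $\cM$, which proves Lyapunov stability. By LaSalle's invariance principle, every solution in this neighborhood approaches the set of steady-states in $\cN_\delta$, all of which are inhomogeneous.

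(c) If $X^*\in\cM$ is an isolated steady-state, apply the preceding argument to small balls about $X^*$ that contain no other steady-state. This gives asymptotic stability.

For the analytic case, we follow the length estimate used for gradient flows in \cite{absil}. By (\ref{onset}), $T$ is not constant. Being analytic, nonnegative and nonincreasing, it is positive. All entries of $u(X^*)$ are then positive for $X^*\in\cM$, and $E$ is analytic near $u(X^*)$. The \L{}ojasiewicz gradient inequality (see \cite{absil}) provides $\alpha\in[\frac12,1)$ and $c_2>0$ such that $|E(u)-E_0|^\alpha\le c_2|\nabla E(u)|$ near $u(X^*)$. Since $2\alpha\ge1$, Lemma \ref{lyap} gives
\[
U^\alpha\le(E-E_0)^\alpha+(F^TQF)^\alpha\le c_3|F|
\]
on a ball about $X^*$. A nonconstant solution has $U>0$ and, while in this ball, satisfies
\[
\frac{d}{dt}U^{1-\alpha}\le-\frac{(1-\alpha)\epsilon}{c_3}\,|\dot X| .
\]
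Its length up to any exit time is therefore at most a constant times $U(X(0))^{1-\alpha}$, which tends to zero as $X(0)\to X^*$. Solutions that start close enough to $X^*$ thus remain in any prescribed ball about it and have finite length. Each converges to a steady-state, which is inhomogeneous if the ball is small. \hfill$\Box$

\subsection{Sharpness of the Condition}

We next show that the bound in Assumption \ref{A3} cannot be raised for any graph. The idea is to make $T$ steep only on a short interval. This destabilizes the homogeneous steady-state while keeping all other steady-states close to it, where the loop gain is large.

\begin{lemma}\label{design}
Fix a weighting and a number $0<\kappa_1<1/|\lambda_N|$. There is a positive analytic function $T$ with $T'<0$ such that (\ref{onset}) holds and every solution of (\ref{ss}) has $\lambda_{\max}(M(u))>\kappa_1$.
\end{lemma}

\begin{proof}
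Let $\beta:=1/|\lambda_N|$, choose $\kappa_0\in(\kappa_1,\beta)$, and put $b:=\kappa_0+\beta+1$. For $0<\epsilon\le1$, define
\[
T(a):=b-\kappa_0\tanh(a-b)-\epsilon\beta\tanh\big((a-b)/\epsilon\big).
\]
Then $T>0$, $T'<0$, $u^*=b$ and $\kappa(b)=\kappa_0+\beta$, so (\ref{onset}) holds.

The vectors $u-b\mathbf 1$, with $u$ a solution of (\ref{ss}), are bounded uniformly in $\epsilon$. Any limit point $\xi$ as $\epsilon\to0$ satisfies $\xi=-\kappa_0Pz$, where $z:=\tanh\xi$. Hence
\[
z^TDz\le z^TD\xi=-\kappa_0z^TWz\le\kappa_0|\lambda_N|\,z^TDz .
\]
Since $\kappa_0|\lambda_N|<1$, we get $z=0$ and $\xi=0$. All solutions of (\ref{ss}) therefore tend to $b\mathbf 1$ uniformly as $\epsilon\to0$.

Because $\kappa(a)\ge\kappa_0/\cosh^2(a-b)$, every solution has $\min_i\kappa(u_i)>\kappa_1$ once $\epsilon$ is small. All row sums of the nonnegative matrix $P\Gamma$ then exceed $\kappa_1$, and so does its spectral radius $\lambda_{\max}(M)$.
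\end{proof}

\begin{theorem}\label{sharp}
Let $n\ge3$ and $\chi_v(\cG)>1+\sigma_n$. Then $\cG$ has a weighting with $1/|\lambda_N|>\sigma_n$. For each such weighting there is an analytic cell with $n$ species, satisfying (\ref{onset}) and Assumptions \ref{A1} and \ref{A2} with $K$ an orthant, such that the Jacobian at every steady-state of (\ref{net}) has an eigenvalue with positive real part.
\end{theorem}

\begin{proof}
The weighting exists by Lemma \ref{hoff}(b). Take $T$ from Lemma \ref{design} with $\kappa_1=\sigma_n$, and consider the cell
\begin{equation}\label{chain}
\dot x_j=-x_j+x_{j+1}\quad(j<n),\qquad \dot x_n=-x_n+T(u),\qquad y=x_1
\end{equation}
on $\mathscr X=\R^n_{\ge0}$. It satisfies Assumptions \ref{A1} and \ref{A2} with $K=\R^n_{\le0}$, its characteristic is $T$, and $H_a(s)=(1+s)^{-n}$. At any steady-state, the number
\[
s=-1+\lambda_{\max}(M)^{1/n}e^{\ii\pi/n}
\]
has positive real part because $\lambda_{\max}(M)>\sigma_n$. It is an eigenvalue of $J$ by (\ref{det}).
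\end{proof}

Since $\sigma_n\to1$, Theorem \ref{sharp} applies to every nonbipartite graph with unit weights once $n$ is large. Bipartite graphs are therefore exactly the graphs on which Assumptions \ref{A1} and \ref{A2} and condition (\ref{onset}) guarantee stable patterns with no bound on the number of species.

\section{Examples}

\subsection{The Delta--Notch Model and Longer Pathways}

The model of \cite{collier} has two species:
\[
\dot x_1=\nu\Big(\frac1{1+bx_2^{\,l}}-x_1\Big),\qquad \dot x_2=\frac{u^k}{c+u^k}-x_2,\qquad y=x_1,
\]
with $\nu,b,c>0$ and $k,l\ge1$. On $\R^2_{\ge0}$ it satisfies Assumptions \ref{A1} and \ref{A2} with $K=\R_{\le0}\times\R_{\ge0}$, and $T$ is analytic on $(0,\infty)$. Assumption \ref{A3} is automatic since $n=2$. On every connected weighted graph, (\ref{onset}) thus implies that this model has a Lyapunov stable inhomogeneous steady-state, and that all nearby solutions converge to inhomogeneous steady-states.

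For larger orthant-monotone cells, which may contain parallel branches and internal positive feedback, the relevant constants are
\[
\sigma_3=8,\quad\sigma_4=4,\quad\sigma_5\approx2.885,\quad\sigma_6\approx2.370,\quad\sigma_7\approx2.075,\quad\sigma_8\approx1.884 .
\]
Theorems \ref{main} and \ref{sharp}, Lemma \ref{hoff} and the four color theorem give the following exact ranges.

\begin{center}
\begin{tabular}{lll}
\hline
Contact graphs & (\ref{onset}) yields stable patterns for & Counterexample with unit weights\\
\hline
all & $n\le2$ & $n=3$, complete graph on ten nodes\\
planar & $n\le4$ & $n=5$, complete graph on four nodes\\
three-colorable & $n\le7$ & $n=8$, periodic hexagonal array\\
bipartite & all $n$ & none\\
\hline
\end{tabular}
\end{center}

For the last column, the complete graph on $q$ nodes has $1/|\lambda_N|=q-1$. A periodic array of hexagonal cells whose periods are multiples of three is three-colorable. The eigenvalues of its matrix $P$ have the form $(|1+e^{\ii\alpha}+e^{\ii\beta}|^2-3)/6$, so $1/|\lambda_N|\ge2>\sigma_8$.

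These conclusions are out of reach of the small-gain test. On any nonbipartite graph, take (\ref{chain}) with $n=2$ and with $T$ from Lemma \ref{design} for $\kappa_1=1$. That test then fails at every steady-state, while Theorem \ref{main} supplies a stable pattern.

\subsection{A Multi-Input, Multi-Output Cell without Stable Steady-States}\label{multi}

Finally, we show that Theorem \ref{main} does not carry over to vector signals. Let $\cG$ be a triangle with unit weights, so that $\lambda_N=-1/2$ and $\chi_v=3<1+\sigma_5$. Take $T$ from Lemma \ref{design} with $\kappa_1=3/2$, and consider the cell with five species and five signals
\[
\dot x_j=-x_j+T(u_{j+1}),\qquad y_j=x_j,\qquad j\in\mathbb Z/5\mathbb Z,
\]
where each signal is averaged over the neighbors as in (\ref{net}). This cell is monotone with respect to orthants and satisfies Assumptions 1 and 2 of \cite{arcak}. At the homogeneous steady-state, the derivative of its characteristic has spectral radius $|T'(u^*)|>2$, so the instability condition of \cite[Theorem 1]{arcak} holds.

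\begin{proposition}
The Jacobian at every steady-state of this network has an eigenvalue with positive real part.
\end{proposition}

\begin{proof}
Let $\xi^j\in\R^3$ collect the $j$th inputs of the three cells at a steady-state, so that $\xi^j=PT(\xi^{j+1})$. By the symmetry of $W$,
\[
\sum_jT(\xi^j)^TD(\xi^j-\xi^{j-2})=\sum_jT(\xi^j)^TW\big(T(\xi^{j+1})-T(\xi^{j-1})\big)=0 .
\]
The function $\Phi(\xi):=\sum_id_i\int_0^{\xi_i}T(a)\,da$ is strictly concave. The $j$th term on the left is therefore at most $\Phi(\xi^j)-\Phi(\xi^{j-2})$, with equality only if $\xi^j=\xi^{j-2}$. These upper bounds also sum to zero, so equality holds for all $j$. Since five is odd, all $\xi^j$ equal one solution $u$ of (\ref{ss}).

The Jacobian is then $-I-\Sigma\otimes(\Gamma(u)P)$, where $\Sigma$ is the cyclic shift of order five. One of its eigenvalues is $-1-e^{4\pi\ii/5}\lambda_{\max}(M(u))$, whose real part exceeds $-1+\frac32\cos(\pi/5)>0$.
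\end{proof}

It remains open which additional structure restores the conclusion for several signals, and whether Assumption \ref{A3} has any global counterpart that forces almost all solutions to converge on nonbipartite graphs.

\end{document}
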